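# Expanders and the spectra of exact C\*-algebras: a solution of Phillips's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phillips asked whether the complexity of the spectrum of a simple separable C\*-algebra increases from nuclear to exact to non-exact algebras. Lupini recently established the first increase. We prove the second: the universal countable Borel equivalence relation is not Borel reducible to the spectrum of any separable exact C\*-algebra. We also show that, consistently with ZFC, two $\mathcal Z$-stable algebras have isomorphic Mackey Borel structures only if their spectra are Borel bireducible. Thus both increases can also hold for the bare measurable spaces.

## 1. Introduction

All C\*-algebras whose spectra we consider are separable, and $\otimes$ is the minimal tensor product. Let $P(A)$ be the Polish space of pure states of $A$, and let $E_A$ be unitary equivalence of their GNS representations. The spectrum $\widehat A=P(A)/E_A$ carries the quotient σ-algebra, called the Mackey Borel structure.

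We write $\le_B$ for Borel reducibility, $<_B$ for strict reducibility, and $\Delta$ for equality on $2^{\mathbb N}$. As usual, $E_0$ is eventual equality on $2^{\mathbb N}$ and $E_\infty$ is the universal countable Borel equivalence relation.

Farah [7, Problem 9] records the following problem, suggested by N. C. Phillips.

> Does the complexity of the Mackey Borel structure of a simple separable C\*-algebra increase as one goes from nuclear C\*-algebras to exact ones to ones that are not even exact?

### Previous results

Glimm [8] proved that $E_A$ is smooth exactly when $A$ is of type I. Elliott [6] showed that non-type-I AF algebras have isomorphic spectra, and Thomas [20] did the same for countable amenable non-type-I groups. Farah [7] and Kerr–Li–Pichot [12] showed that non-smooth spectra are not classifiable by countable structures.

The strongest results are due to Lupini [13]. Let $D_0$ be the CAR algebra.

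- **(L1)** $E_A\le_B E_{D_0}$ for every nuclear $A$.
- **(L2)** Borel homomorphisms from ergodic probability-preserving actions of property (T) groups to nuclear spectra are essentially constant. Hence some simple exact algebra lies strictly above $D_0$. This answers the nuclear-to-exact part of the problem.
- **(L3)** Some simple non-exact algebra $\mathcal U$ has $E_{\mathcal U}$ bireducible with $E_{C^*(F_\infty)}$, the largest possible complexity.
- **(L4)** Under the continuum hypothesis (CH), all non-type-I spectra and all quotients of non-smooth countable Borel equivalence relations are isomorphic as measurable spaces. In the iterated Sacks model, $\widehat{\mathcal U}\not\cong\widehat{D_0}$.

These results leave open whether an exact algebra can have the largest complexity. Lupini also notes that his Sacks theorem does not establish measurable non-isomorphism for his exact example.

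### New results

A finite graph $V$ has *Poincaré constant* $C$ if every Hilbert-space-valued function $f$ on $V$ satisfies
$$\operatorname*{avg}_{v,v'\in V}\|f(v)-f(v')\|^2\le C\operatorname*{avg}_{(v,v')\text{ an edge}}\|f(v)-f(v')\|^2 .$$

A countable group $\Gamma$ *weakly contains an expander* if there are a finite set $S\subseteq\Gamma$, finite graphs $V_n$ with a common Poincaré constant, and maps $\iota_n:V_n\to\Gamma$ such that
$$\iota_n(v')\iota_n(v)^{-1}\in S\ \text{ for all edges }(v,v'),\qquad \max_{\gamma\in\Gamma}\frac{|\iota_n^{-1}(\gamma)|}{|V_n|}\longrightarrow0 .$$
Such groups were introduced by Gromov [9]. Osajda [17] constructs finitely generated groups whose Cayley graphs contain an expander family isometrically.

Let $\Gamma$ act on a standard probability space $(X,\mu)$, preserving $\mu$. A *$\Gamma$-family in $A$* is a Borel map $x\mapsto\varphi_x\in P(A)$ with $\varphi_{\gamma x}\,E_A\,\varphi_x$ for all $\gamma$ and almost all $x$. It is *trivial* if almost all its values lie in one class.

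**Theorem 1.** Every $\Gamma$-family in $A$ is trivial in each of the following cases.

- (a) $A$ is exact, $\Gamma$ weakly contains an expander, and the action is mixing.
- (b) $A$ is nuclear and the action has spectral gap.

Part (a) is the main new result. Part (b) weakens property (T) in (L2) to spectral gap, so it covers the Bernoulli shift of every non-amenable group.

**Theorem 2 (Phillips's problem).**

1. If $A$ is exact, then $E_\infty\not\le_B E_A$.
2. There are simple unital algebras $D_1,D_2$, with $D_1$ exact and $D_i\cong D_i\otimes D_0$, such that
$$E_{D_0}<_BE_{D_1}<_BE_{D_2}.$$
Moreover, $E_{D_1}\not\le_BE_A$ for every nuclear $A$, and $E_{D_2}\not\le_BE_A$ for every exact $A$.
3. Every nonzero exact $A$ satisfies $E_A<_BE_{A\otimes D_2}$ and $E_A<_BE_{C^*(F_2)}$. In particular, the tempered dual of $F_2$ is strictly simpler than its unitary dual.

Together with (L1) and (L3), this gives a uniform answer. Every nuclear spectrum lies strictly below that of the simple exact algebra $D_1$. Every exact spectrum lies strictly below that of the simple algebra $\mathcal U$.

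Theorems 1 and 2 are theorems of ZFC. By (L4), separating the bare measurable spaces requires an additional hypothesis. We use the following one.

> **(U)** For every $G\subseteq2^{\mathbb N}$ of cardinality continuum there is a Borel injection $e:2^{\mathbb N}\to2^{\mathbb N}$ such that $e^{-1}(G)$ is non-meagre or non-null.

It is consistent relative to ZFC and holds in the iterated Sacks model (see §6).

**Theorem 3.** Assume (U). Let $E$ and $E'$ be Borel equivalence relations with $E\times\Delta\le_BE'$, where $E'$ is defined on $X'$. Let $F$ be a Borel equivalence relation on a Polish space $Y$, induced by a continuous action of a Polish group. If $X'/E'$ and $Y/F$ are isomorphic measurable spaces, then $E\le_BF$.

**Corollary 4.** Assume (U), and let $\cong$ between quotients mean isomorphism of measurable spaces.

1. Suppose that $A$ and $B$ each tensorially absorb a non-type-I algebra, for example the Jiang–Su algebra $\mathcal Z$. If $\widehat A\cong\widehat B$, then $E_A$ and $E_B$ are Borel bireducible.
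2. $\widehat{D_1}$ is not isomorphic to any nuclear spectrum, and $\widehat{D_2}$ is not isomorphic to any exact spectrum.
3. No non-type-I spectrum is isomorphic to the quotient of a countable Borel equivalence relation.
4. The quotients of $E_0$ and $E_\infty$ are not isomorphic.

By (L4) and Theorem 2, each of these four statements fails under CH. Each is therefore independent of ZFC.

### Method and sources of ideas

Our setting resembles that of Yetter [21]. He studies fields of Hilbert spaces over a Borel space with no preferred measure, probes them by their line subbundles, and introduces measures only afterwards.

We work with the field of GNS spaces. A $\Gamma$-family gives a field $(H_x)$ with a line subbundle $L_\gamma$ for each $\gamma$, where $L_\gamma(x)\subseteq H_x$ is the unique line whose vector state is $\varphi_{\gamma x}$. Exactness yields a fibrewise inequality, involving no measure, which prevents lines indexed by an expander from being nearly orthogonal (§3). Integrating against a mixing measure shows that they are nearly orthogonal (§4).

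Using expanders to obstruct maps into Hilbert space is Gromov's idea. For groups, obtaining such maps from exactness goes back to Guentner–Kaminker and Ozawa; see [18]. The use of Haagerup's diagonal and square roots of densities in Theorem 1(b) follows Lupini. The family of smooth sets in §6 was suggested by the outline of his Sacks argument.

## 2. Preliminaries

We use the following standard facts.

**(P1)** If $A$ is unital, then $\varphi\,E_A\,\psi$ if and only if $\psi=\varphi^u:=\varphi(u^*\cdot u)$ for some $u\in U(A)$. This is Kadison's transitivity theorem. Thus $E_A$ is induced by a continuous Polish group action, and it is $F_\sigma$ [7]. For non-unital $A$, the space $P(A)$ is an invariant open subset of $P(\widetilde A)$. Unitization preserves exactness and nuclearity.

**(P2)** Define the *overlap* of two pure states by
$$\tau(\varphi,\psi)=1-\tfrac14\|\varphi-\psi\|^2 .$$
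It is $0$ for inequivalent states. It equals $|\langle\xi,\eta\rangle|^2$ if $\varphi,\psi$ are the states of unit vectors $\xi,\eta$ in one irreducible representation. The dual norm is weak\* lower semicontinuous, so $\tau$ is upper semicontinuous on $P(A)^2$.

**(P3)** The map $(\varphi,\psi)\mapsto\varphi\otimes\psi$ reduces $E_A\times E_B$ to $E_{A\otimes B}$. If $B$ is a quotient of $A$, then $E_B\le_BE_A$. A minimal tensor product of simple algebras is simple, and one of exact algebras is exact.

**(P4)** (Powers–Størmer [19].) Positive trace-class operators $r,r'$ of trace at most $1$ satisfy
$$\|r^{1/2}-r'^{1/2}\|_2^2\le\|r-r'\|_1\le2\|r^{1/2}-r'^{1/2}\|_2 .$$

**(P5)** If $D$ is not of type I, then $\Delta\le_BE_{D_0}\le_BE_D$. The relation $E_{D_0}$ is not Borel reducible to any countable Borel equivalence relation [7, Theorem 1, Corollary 2, Proposition 3].

Let $A$ be unital, let $\mathcal F\subseteq U(A)$ be finite, and let $0<\delta<1/2$. Call a pair $(\varphi,\psi)$ of pure states *$(\mathcal F,\delta)$-good* if $\tau(\varphi^u,\psi)>1-\delta$ for some $u\in\mathcal F$. Otherwise call it *bad*. Goodness is a Borel condition.

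## 3. An expander inequality for exact algebras

**Proposition 5.** Let $A$ be unital and exact, and fix $\mathcal F$ and $\delta$ as above. There is an integer $k$ with the following property.

Let $V$ be any finite graph with Poincaré constant $C$, and let $(\varphi_v)_{v\in V}$ be mutually equivalent pure states. Let $b$ be the proportion of edges $(v,v')$ for which $(\varphi_v,\varphi_{v'})$ is bad. Then
$$1\le C\,(2\sqrt\delta+b)+k\Big(\operatorname*{avg}_{v,v'\in V}\tau(\varphi_v,\varphi_{v'})\Big)^{1/2}.\tag{1}$$

*Proof.* Represent $A\subseteq B(H_0)$ faithfully and unitally. By Kirchberg's theorem [2, Theorem 3.9.1], this inclusion is nuclear. So there are $k$ and unital completely positive (u.c.p.) maps $\alpha:A\to M_k$ and $\beta_0:M_k\to B(H_0)$ with
$$\|\beta_0\alpha(u)-u\|\le\delta\qquad(u\in\mathcal F).$$
This $k$ depends only on $A$, $\mathcal F$ and $\delta$.

Realize the states $\varphi_v$ by unit vectors $\xi_v$ in one irreducible representation $\pi:A\to B(H)$. By Arveson's theorem, $\pi$ extends to a u.c.p. map $\tilde\pi:B(H_0)\to B(H)$. Stinespring's theorem, applied to $\tilde\pi\beta_0$, gives a Hilbert space $L$ and an isometry $W:H\to\mathbb C^k\otimes L$ such that
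$$\|W^*(\alpha(u)\otimes1)W-\pi(u)\|\le\delta\qquad(u\in\mathcal F).\tag{2}$$

Let $p_v$ be the projection onto $\mathbb C\xi_v$, and put
$$\rho_v=(\operatorname{Tr}\otimes\mathrm{id})(Wp_vW^*),\qquad\zeta_v=\rho_v^{1/2}.$$
The operator $\rho_v$ on $L$ is positive, has trace $1$, and has rank at most $k$. Thus $\zeta_v$ is a unit vector in the Hilbert–Schmidt class. Since $\langle\zeta_v,\zeta_{v'}\rangle\ge0$, we always have $\|\zeta_v-\zeta_{v'}\|_2^2\le2$.

*Step 1: good edges are short.* Suppose $(\varphi_v,\varphi_{v'})$ is good. Then $|\langle\pi(u)\xi_v,\xi_{v'}\rangle|\ge1-\delta$ for some $u\in\mathcal F$. By (2),
$$|\langle(\alpha(u)\otimes1)W\xi_v,W\xi_{v'}\rangle|\ge1-2\delta .$$
Every contraction in $M_k$ is the average of two unitaries. Choosing one of them and adjusting its phase, we get a unitary $z\in M_k$ with
$$\langle(z\otimes1)W\xi_v,W\xi_{v'}\rangle\ge1-2\delta .$$
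These two unit vectors are within $2\sqrt\delta$ of each other. Their rank-one projections are therefore within $4\sqrt\delta$ in trace norm.

The partial trace contracts the trace norm and is unchanged by conjugation with $z\otimes1$. By (P4),
$$\|\zeta_v-\zeta_{v'}\|_2^2\le\|\rho_v-\rho_{v'}\|_1\le4\sqrt\delta .$$
The Poincaré inequality now gives
$$2-2\operatorname*{avg}_{v,v'}\langle\zeta_v,\zeta_{v'}\rangle\le C\,(4\sqrt\delta+2b).\tag{3}$$

*Step 2: small overlaps stay small on average.* The product $\zeta_v\zeta_{v'}$ has rank at most $k$, so
$$\langle\zeta_v,\zeta_{v'}\rangle^2\le\|\zeta_v\zeta_{v'}\|_1^2\le k\|\zeta_v\zeta_{v'}\|_2^2=k\operatorname{Tr}(\rho_v\rho_{v'}).$$
Put $\bar p=\operatorname{avg}_vp_v$ and $\bar\rho=\operatorname{avg}_v\rho_v$. The operator $\bar\rho$ is the sum of the $k$ diagonal blocks of $W\bar pW^*$. By Cauchy–Schwarz, $\|\bar\rho\|_2^2\le k\|\bar p\|_2^2$. Hence
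$$\Big(\operatorname*{avg}_{v,v'}\langle\zeta_v,\zeta_{v'}\rangle\Big)^2\le k\|\bar\rho\|_2^2\le k^2\|\bar p\|_2^2=k^2\operatorname*{avg}_{v,v'}\tau(\varphi_v,\varphi_{v'}).\tag{4}$$
Inequalities (3) and (4) give (1). ∎

## 4. Proof of Theorem 1

By (P1) we may assume that $A$ is unital. In both cases the action is ergodic.

**Lemma 6.** Let $(\varphi_x)$ be a nontrivial $\Gamma$-family over an ergodic action.

1. The states $\varphi_x$ and $\varphi_y$ are inequivalent for $\mu\times\mu$-almost every $(x,y)$.
2. For finite $S\subseteq\Gamma$, $0<\delta<1/2$ and $\varepsilon>0$, there is a finite $\mathcal F\subseteq U(A)$ with
$$\mu\{x:(\varphi_x,\varphi_{sx})\text{ is }(\mathcal F,\delta)\text{-bad}\}\le\varepsilon\qquad(s\in S).$$
3. If the action is mixing, then $h(\gamma):=\int\tau(\varphi_x,\varphi_{\gamma x})\,d\mu(x)$ tends to $0$ as $\gamma\to\infty$.

*Proof.* (1) The preimage of each class is almost invariant and not conull, so it is null. Apply Fubini's theorem.

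(2) Let $\mathcal F_m$ be finite sets increasing to a dense subset of $U(A)$. By (P1), every equivalent pair is $(\mathcal F_m,\delta)$-good for large $m$. So the sets in question decrease to null sets.

(3) Let $\nu$ be the law of $\varphi_x$, and let $\varepsilon>0$. The set $\{\tau<\varepsilon\}$ is open, and it is $\nu\times\nu$-conull by (1). It therefore contains a finite union $O$ of open rectangles with $(\nu\times\nu)(O)>1-\varepsilon$.

The set $O$ is also a finite disjoint union of Borel rectangles. Mixing gives
$$\mu\{x:(\varphi_x,\varphi_{\gamma x})\in O\}\longrightarrow(\nu\times\nu)(O).$$
Hence $\limsup_{\gamma\to\infty}h(\gamma)\le2\varepsilon$. ∎

### Proof of (a)

Suppose that $(\varphi_x)$ is nontrivial. Let $S,C,V_n,\iota_n$ witness that $\Gamma$ weakly contains an expander. Make the following choices, in order.

- Choose $\delta\in(0,1/2)$ with $2C\sqrt\delta\le1/4$.
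- Choose $\mathcal F$ by Lemma 6(2), with $\varepsilon=1/(4C)$.
- Choose $k$ by Proposition 5.

None of these choices depends on $n$.

For almost every $x$, the states $\varphi_{\iota_n(v)x}$, $v\in V_n$, are mutually equivalent, so (1) applies to them. Let $b_n(x)$ be their proportion of bad edges. Since $\mu$ is invariant and each edge corresponds to an element of $S$, we have $\int b_n\,d\mu\le1/(4C)$.

Integrating (1) and using Jensen's inequality gives
$$1\le\frac14+\frac14+k\Big(\operatorname*{avg}_{v,v'\in V_n}h\big(\iota_n(v')\iota_n(v)^{-1}\big)\Big)^{1/2}.\tag{5}$$

For a finite set $Q\subseteq\Gamma$, the proportion of pairs with $\iota_n(v')\iota_n(v)^{-1}\in Q$ is at most $|Q|\max_\gamma|\iota_n^{-1}(\gamma)|/|V_n|$. This tends to $0$. By Lemma 6(3), the average in (5) also tends to $0$. We obtain $1\le1/2$, a contradiction. ∎

### Proof of (b)

Spectral gap means that there are a finite set $S\subseteq\Gamma$ and a constant $C$ such that
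$$\iint\|f(x)-f(y)\|^2\,d\mu\,d\mu\le C\operatorname*{avg}_{s\in S}\int\|f(sx)-f(x)\|^2\,d\mu\tag{6}$$
for all $f\in L^2(X)$. Summing over coordinates gives (6) for Hilbert-space-valued $f$.

Suppose that $(\varphi_x)$ is nontrivial. Choose $\delta\in(0,1/2)$ and $\varepsilon>0$ with $C(3\sqrt\delta+2\varepsilon)<1/4$. Choose $\mathcal F$ by Lemma 6(2).

By Haagerup's theorem ([10, Theorem 3.1]; see [5, Lemma 3.1]), there are finitely many contractions $a_i\in A$ and convex weights $\lambda_i$ such that
$$\Big\|\sum_i\lambda_ia_i^*a_i-1\Big\|\le\delta,\qquad\Big\|\sum_i\lambda_i(ua_i^*\otimes a_i-a_i^*\otimes a_iu)\Big\|_\wedge\le\delta\quad(u\in\mathcal F).$$
Here $\|\cdot\|_\wedge$ is the projective tensor norm.

Put $T(a)=\sum_i\lambda_ia_i^*aa_i$ and $\psi_x=\varphi_x\circ T$. The map $T$ is a positive contraction, and $\|uT(a)-T(a)u\|\le\delta\|a\|$ for $u\in\mathcal F$. If $(\varphi_x,\varphi_y)$ is good, then $\|\varphi_x^u-\varphi_y\|\le2\sqrt\delta$ for some $u\in\mathcal F$. In that case
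$$\|\psi_x-\psi_y\|\le\delta+2\sqrt\delta\le3\sqrt\delta .\tag{7}$$

Each $\psi_x$ is a finite sum of positive vector functionals in the GNS representation of $\varphi_x$, and $\|\psi_x\|\ge1-\delta$. Inequivalent irreducible representations are disjoint. By Lemma 6(1),
$$\|\psi_x-\psi_y\|=\|\psi_x\|+\|\psi_y\|\ge1\quad\text{for almost every }(x,y).\tag{8}$$

By nuclearity there are u.c.p. maps $\alpha_m:A\to M_{k_m}$ and $\beta_m:M_{k_m}\to A$ with $\beta_m\alpha_m\to\mathrm{id}$ pointwise. It follows that $\|\omega\circ\beta_m\|\to\|\omega\|$ for every $\omega\in A^*$.

Let $r_m(x)$ be the density matrix of $\psi_x\circ\beta_m$. Apply (6) to $f=r_m^{1/2}$. Using (P4) and (7), we get
$$\frac14\iint\|(\psi_x-\psi_y)\circ\beta_m\|^2\,d\mu\,d\mu\le C(3\sqrt\delta+2\varepsilon).$$
By dominated convergence and (8), the left side has a limit of at least $1/4$. This contradicts the choice of $\delta$ and $\varepsilon$. ∎

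## 5. Proof of Theorem 2

Let $\Gamma$ be countably infinite, and give $X=2^\Gamma$ the fair product measure $\mu$. The shift action is mixing. Its Koopman representation on $L^2(X)\ominus\mathbb C$ is contained in a multiple of the regular representation. So the action has spectral gap whenever $\Gamma$ is non-amenable.

The group $\Lambda=(\bigoplus_\Gamma\mathbb Z/2)\rtimes\Gamma$ acts on $X$ by finite flips and shifts. Put
$$B_\Gamma=C(X)\rtimes_r\Lambda .$$

**Lemma 7.** The algebra $B_\Gamma$ is simple and unital, and it is exact if $\Gamma$ is exact. It carries a nontrivial $\Gamma$-family over the shift.

*Proof.* A nontrivial finite flip has no fixed points. Suppose that an element of $\Lambda$ with $\Gamma$-component $\gamma\ne e$ fixes $x$. Then $x(\gamma^{-1}g)=x(g)$ for all but finitely many $g$. This is a null event, since there are infinitely many disjoint pairs $\{g,\gamma^{-1}g\}$.

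Thus the set $X_0$ of points with trivial $\Lambda$-stabilizer is conull, hence dense. The action is therefore topologically free. It is also minimal, so $B_\Gamma$ is simple [1].

If $\Gamma$ is exact, so is the extension $\Lambda$, and hence so is the reduced crossed product [2, Chapters 5 and 10].

Let $\mathbb E:B_\Gamma\to C(X)$ be the canonical expectation. For $x\in X_0$ put $\varphi_x(a)=\mathbb E(a)(x)$. Its GNS representation is the natural one on $\ell^2(\Lambda x)$, and the basis vector at $y\in\Lambda x$ has state $\varphi_y$.

This representation is irreducible, because $C(X)$ generates the diagonal algebra and $\Lambda$ permutes the basis transitively. The characters of $C(X)$ that have eigenvectors in it are exactly the points of $\Lambda x$. Hence, for $x,y\in X_0$,
$$\varphi_x\,E_{B_\Gamma}\,\varphi_y\iff\Lambda x=\Lambda y .$$
Extend $\varphi$ by a constant off $X_0$. Since orbits are null, this is a nontrivial $\Gamma$-family. ∎

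Fix a group $\Gamma$ that weakly contains an expander.

**Part 1.** The orbit relation of $\Gamma\curvearrowright2^\Gamma$ reduces to $E_\infty$. A reduction of this orbit relation to $E_A$ would be a nontrivial $\Gamma$-family. Theorem 1(a) excludes this when $A$ is exact.

**Part 2.** Put
$$D_1=D_0\otimes B_{F_2},\qquad D_2=D_1\otimes B_\Gamma .$$
Both algebras are simple and unital, and both absorb $D_0$. The algebra $D_1$ is exact. By (P3),
$$E_{D_0}\le_BE_{D_1}\le_BE_{D_2},\qquad E_{B_{F_2}}\le_BE_{D_1},\qquad E_{B_\Gamma}\le_BE_{D_2}.$$

Composing a nontrivial family with a Borel reduction gives a nontrivial family. By Lemma 7 and Theorem 1(b), $E_{D_1}$ does not reduce to $E_A$ for any nuclear $A$. By Lemma 7 and Theorem 1(a), $E_{D_2}$ does not reduce to $E_A$ for any exact $A$. In particular, both reductions in the chain are strict, and $D_2$ is not exact.

**Part 3.** Olsen and Zame [16] proved that $B\otimes D_0$ is singly generated for every separable unital $B$. It is then generated by two self-adjoint contractions, hence by two unitaries. So it is a quotient of $C^*(F_2)$.

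By (P1) and (P3), it follows that $E_B\le_BE_{C^*(F_2)}$ for every separable $B$. Thus both $E_A$ and $E_{D_2}$ reduce to $E_{C^*(F_2)}$. By (P3), both also reduce to $E_{A\otimes D_2}$. Strictness follows from part 2.

For the last assertion, take the exact algebra $A=C_r^*(F_2)$. ∎

## 6. The bare Mackey Borel structure

### Consistency of (U)

Miller [14] proved that in the iterated Sacks model, where $2^{\aleph_0}=\aleph_2$, every perfectly meagre set has cardinality at most $\aleph_1$. In that model, each $G\subseteq2^{\mathbb N}$ of cardinality continuum is non-meagre in some perfect set. This gives (U).

There is a second source of models. Carlson [4] proved it consistent that Lebesgue measure extends to any given countable collection of sets. Under this principle, take a bijection $[0,1]\to G$ and extend Lebesgue measure so that the bijection becomes measurable. The image measure is a non-atomic Borel probability for which $G$ has outer measure one. The isomorphism theorem for measures [11, 17.41] then gives (U).

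### Two lemmas

A *clique* of a symmetric relation $\mathcal R$ is a set whose distinct points are pairwise related.

**Lemma 8.** Assume (U). If a symmetric coanalytic relation $\mathcal R$ on $2^{\mathbb N}$ has a clique $G$ of cardinality continuum, then it has a clique homeomorphic to the Cantor set.

*Proof.* It suffices to find an uncountable Borel clique. Borel injections carry Borel sets to Borel sets. So we may pull back along the injection given by (U) and assume that $G$ is non-null or non-meagre. Add the diagonal to $\mathcal R$. Coanalytic sets are measurable and have the Baire property.

Suppose that $G$ is non-null, and let $H\supseteq G$ be a Borel measurable hull. For $p\in G$, the section $\mathcal R_p$ is measurable and contains $G$, so it is conull in $H$. The set of all $p$ with this property is measurable and contains $G$. It too is conull in $H$.

By Fubini's theorem, $\mathcal R$ is conull in $H\times H$. By Mycielski's theorem [15], a conull relation on a non-atomic standard probability space has an uncountable Borel clique.

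Suppose instead that $G$ is non-meagre. Choose a nonempty clopen set $O$ in which $G$ is nowhere meagre. We claim that $\mathcal R$ is comeagre in $O\times O$.

Otherwise $\mathcal R$ is meagre in a nonempty open rectangle $O_1\times O_2\subseteq O\times O$. By the Kuratowski–Ulam theorem, some $p\in G\cap O_1$ has $\mathcal R_p$ meagre in $O_2$. This is impossible, since $\mathcal R_p\supseteq G$. The category form of Mycielski's theorem [11, 19.1] now gives a Cantor clique. ∎

**Lemma 9.** Let $E'$ and $F$ be as in Theorem 3, and let $\Phi:X'/E'\to Y/F$ be an isomorphism of measurable spaces. Let $K$ be a standard Borel space. Suppose that $i:K\to X'$ is Borel and sends distinct points to inequivalent points. Then there is a Borel map $g:K\to Y$ with $[g(w)]_F=\Phi([i(w)]_{E'})$ for every $w\in K$.

*Proof.* For Borel $N\subseteq K$, the saturation of $i(N)$ is the injective projection of the Borel set
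$$\{(w,x):w\in N,\ i(w)\,E'\,x\}.$$
It is Borel by the Lusin–Souslin theorem. Hence $Y_N=\bigcup_{w\in N}\Phi([i(w)])$ is a Borel subset of $Y$.

The map $r:Y_K\to K$ that sends the class $\Phi([i(w)])$ to $w$ is therefore a Borel surjection. Its fibres are exactly the orbits in $Y_K$.

By Burgess's theorem [3], a countably separated orbit relation on an invariant Borel subset of a Polish group space has a Borel transversal. The restriction of $r$ to such a transversal is a Borel bijection onto $K$. Let $g$ be its inverse. ∎

### Proof of Theorem 3

Fix an isomorphism $\Phi:X'/E'\to Y/F$. Replacing $E$ by a bireducible relation, we may assume that it is defined on $Z=2^{\mathbb N}$.

Let $K=C(Z,Z)$, the uncountable Polish space of continuous self-maps of $Z$. Since $E\times\Delta\le_BE'$, there is a Borel map $j:Z\times K\to X'$ with
$$j(s,w)\,E'\,j(s',w')\iff s\,E\,s'\text{ and }w=w'.$$

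*Step 1: Borel lifts on smooth pieces.* For each $t\in Z$, apply Lemma 9 to $w\mapsto j(w(t),w)$. This gives a Borel map $g_t:K\to Y$. Since $\Phi$ is injective,
$$w(t)\,E\,w(t')\iff g_t(w)\,F\,g_{t'}(w)\qquad(t,t'\in Z,\ w\in K).\tag{9}$$
The dependence of $g_t$ on $t$ may be arbitrary.

*Step 2: coding.* The space $Y$ is uncountable, so we identify it with $2^{\mathbb N}$ by a Borel isomorphism. Borel maps $K\to Y$ then correspond to Borel subsets of $K\times\mathbb N$.

By [11, 35.5], there are a coanalytic set $\mathcal D\subseteq2^{\mathbb N}$, an analytic set $U^\Sigma\subseteq2^{\mathbb N}\times K\times\mathbb N$, and a coanalytic set $U^\Pi$ in the same space, with two properties. First, $U_d^\Sigma=U_d^\Pi$ for $d\in\mathcal D$. Second, these sections are exactly the Borel subsets of $K\times\mathbb N$.

For $d\in\mathcal D$, let $f_d:K\to Y$ be the map coded by this section. The statement $f_d(w)=y$ is equivalent to the analytic condition
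$$\forall n\ \big[\big(y(n)=1\Rightarrow(d,w,n)\in U^\Sigma\big)\text{ and }\big(y(n)=0\Rightarrow(d,w,n)\notin U^\Pi\big)\big].\tag{10}$$

Define a symmetric relation $\mathcal R$ on $Z\times2^{\mathbb N}$ by declaring $(t,d)\,\mathcal R\,(t',d')$ when $t\ne t'$, $d,d'\in\mathcal D$, and
$$\forall w,y,y'\ \big[\,f_d(w)=y\text{ and }f_{d'}(w)=y'\ \Longrightarrow\ \big(w(t)\,E\,w(t')\Leftrightarrow y\,F\,y'\big)\big].$$
By (10), $\mathcal R$ is coanalytic.

Choose a code $d(t)$ for each $g_t$. By (9), the set $\{(t,d(t)):t\in Z\}$ is a clique of cardinality continuum.

*Step 3: the reduction.* By Lemma 8, there is a continuous injection $s\mapsto(t_s,d_s)$ of $Z$ onto a clique. By the definition of $\mathcal R$, every $d_s$ lies in $\mathcal D$, and the points $t_s$ are distinct.

So $t_s\mapsto s$ is a continuous map on a nonempty closed subset of $Z$. Such a subset is a retract of $Z$, and the map therefore extends to some $w_0\in K$. Put
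$$f(s)=f_{d_s}(w_0).$$
By (10), the graph of $f$ is analytic, so $f$ is Borel. For $s\ne s'$, the clique property gives
$$s\,E\,s'\iff w_0(t_s)\,E\,w_0(t_{s'})\iff f(s)\,F\,f(s').$$
Thus $f$ reduces $E$ to $F$. ∎

### Proof of Corollary 4

By (P1), each $E_A$ can serve as the relation $F$ in Theorem 3. So can each countable Borel equivalence relation, by the Feldman–Moore theorem and a change of topology.

If $A\cong A\otimes D$ with $D$ not of type I, then $E_A\times\Delta\le_BE_A$ by (P3) and (P5). Theorem 3 then shows that, for every $B$,
$$\widehat A\cong\widehat B\ \Longrightarrow\ E_A\le_BE_B .$$
This proves part 1. Combined with Theorem 2(2), it proves part 2.

If $A$ is not of type I, then $E_{D_0}\times\Delta\le_BE_{D_0}\le_BE_A$. By Theorem 3, an isomorphism $\widehat A\cong Y/F$ with $F$ countable would give $E_{D_0}\le_BF$. This contradicts (P5) and proves part 3.

Finally, $E_\infty\times\Delta\le_BE_\infty$, whereas $E_\infty\not\le_BE_0$. Theorem 3 gives part 4. ∎

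## 7. Scope

Yetter [21, §3] shows that an additive equivalence between categories of measurable fields induces an isomorphism of the base spaces, and conversely. So the three categories $\mathbf{Meas}(\widehat{D_i})$ are equivalent under CH and pairwise inequivalent under (U).

Theorem 2 separates the classes of nuclear, exact and arbitrary algebras. It does not assert that every non-exact algebra has a more complicated spectrum than every exact one. We also do not decide Lupini's question whether all non-type-I spectra can be measurably isomorphic when CH fails. Corollary 4 shows that (U) must fail in any such model.
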